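# Consistency Does Not Characterize Ranking Scoring Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In rank aggregation, the voters' rankings of the candidates are merged into a collective ranking. A central class of rules for this task are the simple ranking scoring functions (SRSFs), whose neutral members are exactly the neutral maximum likelihood estimators. Conitzer, Rognlie, and Xia (2009) conjectured that every anonymous, neutral, consistent, and continuous rule is an SRSF. They also conjectured that, without continuity, one obtains only lexicographic compositions of SRSFs. We disprove both conjectures for every number $m\ge 3$ of candidates. We further show that *(i)* the first cannot be repaired by axioms that involve finitely many profiles at a time, and *(ii)* repairing the second requires an axiom that involves $(m!)^{1-o(1)}$ profiles, while $m!$ profiles suffice.

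## 1 Introduction

Many collective decisions ask for a ranking rather than a single winner, for instance when a panel orders applicants or when search results are merged. Such decisions are modeled by *social preference functions (SPFs)*, which map the voters' rankings to a set of winning rankings. Many important SPFs let each voter award points to each ranking and choose the rankings with the highest total. These are the *simple ranking scoring functions (SRSFs)*. They include Kemeny's rule and all positional scoring rules. Applying several SRSFs in turn, each breaking the ties left by the previous ones, gives a *composite ranking scoring function (CRSF)*.

For single-winner elections, Young (1975) characterized scoring rules by anonymity, neutrality, consistency, and continuity, and their lexicographic compositions by the first three axioms. Conitzer, Rognlie, and Xia (2008, 2009) proved that the neutral SRSFs are exactly the neutral maximum likelihood estimators, and they conjectured that both of Young's theorems carry over to SPFs.

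**Conjecture 1.** Every anonymous, neutral, consistent, and continuous SPF is an SRSF.

**Conjecture 2.** Every anonymous, neutral, and consistent SPF is a CRSF.

For two candidates, these statements are special cases of Young's theorems. To our knowledge, both have remained open for all larger numbers of candidates.

**Our contribution.** Our starting point is the method by which Dong and Lederer (2024) characterize approval-based committee scoring rules. Consistency makes the winning region of each outcome convex, so the regions are separated by hyperplanes. The decisive step is to show that the normal vectors of these hyperplanes add up along paths of outcomes. We turn this step into a test and construct SPFs that fail it.

First, we consider a rule that chooses the top candidate by a product of points and orders the others by Borda score. It shows that *Conjecture 1 is false for all $m\ge3$ (Theorem 1)*.

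Second, we choose the most frequent ballots and break two kinds of ties in opposite directions. This shows that *Conjecture 2 is false for all $m\ge 3$, even on elections with at most 14 voters and for scores in any ordered abelian group (Theorem 2)*.

Third, we ask which further axioms could rescue the conjectures. For Conjecture 1, no axioms on finitely many profiles can do so. For Conjecture 2, *an axiom on $m!$ profiles suffices, but axioms on $m!/2^{m+4}$ profiles do not (Theorem 3)*. Table 1 summarizes the results.

| Class | Conjectured axioms suffice? | Profiles an additional axiom must involve |
|---|---|---|
| Neutral SRSFs | No, for all $m\ge3$ | Infinitely many |
| Neutral CRSFs | No, for all $m\ge3$ | More than $m!/2^{m+4}$ (for $m\ge8$); $m!$ suffice |

*Table 1: Summary of the results.*

**Related work.** The closest positive result is due to Lederer (2024). With additional axioms, most importantly a form of agenda consistency, he characterizes the bivariate scoring rules, a subclass of the SRSFs. Consistency also drives the characterizations of Kemeny's rule (Young and Levenglick 1978) and of the Squared Kemeny rule (Lederer, Peters, and Wąs 2024). A weakening of it is used for sequential scoring rules (Lederer 2026). None of these results decides the conjectures.

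For abstract outcomes, Myerson (1995) and Pivato (2013) derive scoring representations from consistency when all permutations of the outcomes are symmetries. Pivato allows scores in ordered abelian groups. Zwicker (2008) and Pivato (2013) also study the larger classes that arise without neutrality. SPFs lie between these cases: renaming the candidates maps any ranking to any other, but it does not permute the rankings arbitrarily.

Finally, we borrow from measurement theory. Refuting an additive representation by a cancelling list of comparisons goes back to Kraft, Pratt, and Seidenberg (1959) and Scott (1964). Excluding axiomatizations by examples that are only locally representable is an idea of Scott and Suppes (1958).

## 2 Preliminaries

Let $C$ be a set of $m\ge3$ candidates. A *ranking* is a bijection $r:\{1,\dots,m\}\to C$, written as the word $r(1)r(2)\dots r(m)$. The set of rankings is $\mathcal R$. A *profile* is a non-zero vector $v\in\mathbb N_0^{\mathcal R}$, where $v(t)$ counts the voters with ballot $t$. Anonymity is thus built into the model. An *SPF* $f$ maps each profile to a non-empty subset of $\mathcal R$.

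A permutation $\tau$ of $C$ renames a profile by $(\tau v)(\tau t)=v(t)$. Let $G$ be the group of permutations of the positions $1,\dots,m$. The *view* of $v\in\mathbb R^{\mathcal R}$ from a ranking $r$ is the vector $v^r\in\mathbb R^G$ given by $v^r(g)=v(rg)$. It records how many voters deviate from $r$ in each possible way. For all $\tau$ and all $k,g\in G$,

$$(\tau v)^{\tau r}=v^r\qquad\text{and}\qquad v^{rk}(g)=v^r(kg).\tag{1}$$

### 2.1 Ranking Scoring Functions

A *score function* is a map $s:\mathcal R\times\mathcal R\to\mathbb A$, where $\mathbb A$ is a linearly ordered abelian group. It *induces* the SPF that chooses the rankings $r$ maximizing $\hat s(v,r)=\sum_t v(t)s(t,r)$.

**SRSFs and CRSFs.** The induced SPF is an *SRSF* if $\mathbb A=\mathbb R$. It is a *CRSF* if $\mathbb A=\mathbb R^d$ with the lexicographic order.

If the induced SPF is neutral (see below), we may replace $s$ by its sum over all renamings. Hence, the neutral CRSFs are the rules that lexicographically maximize $\Lambda(v^r)$ for a linear map $\Lambda:\mathbb R^G\to\mathbb R^d$. The neutral SRSFs are those with $d=1$.

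### 2.2 Basic Axioms

**Neutrality.** An SPF $f$ is *neutral* if $f(\tau v)=\{\tau r: r\in f(v)\}$ for all $v$ and $\tau$.

**Consistency.** An SPF $f$ is *consistent* if $f(v+w)=f(v)\cap f(w)$ whenever this intersection is non-empty. Every CRSF is consistent. Consistency implies $f(\lambda v)=f(v)$ for all positive integers $\lambda$, so $f$ extends to non-zero, non-negative rational vectors.

**Continuity.** Two versions of this axiom are in use. The first requires that for all $v,w$ we have $f(\lambda v+w)\subseteq f(v)$ for all sufficiently large integers $\lambda$. The second requires that each set $\{v: r\in f(v)\}$ is closed within the rational domain just described. We call an SPF *continuous* if it satisfies both, so that Theorem 1 covers either reading.

**Pareto optimality.** If all voters rank $a$ above $b$, then so does every chosen ranking.

**Local axioms.** An axiom is *$\ell$-local* if it consists of forbidden patterns, each specifying the outputs on at most $\ell$ profiles. It is *finitary* if each forbidden pattern involves finitely many profiles. For example, Pareto optimality is 1-local, neutrality is 2-local, and consistency is 3-local.

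## 3 Results

Sections 3.1 and 3.2 refute the two conjectures, and Section 3.3 determines what is needed to repair them. We sketch the arguments here and give complete proofs in the appendix.

### 3.1 Counterexample for Simple Ranking Scoring Functions

Let $q_m=1$, and let $q_{m-1}<\dots<q_1$ be the first $m-1$ primes. For a candidate $a$, define

$$N_a(v)=\sum_t v(t)\log q_{t^{-1}(a)},\qquad B_a(v)=\sum_t v(t)\bigl(m-t^{-1}(a)\bigr).$$

The *Nash–Borda rule* is

$$\mathtt{NB}(v)=\Bigl\{r\in\mathcal R:\ N_{r(1)}(v)=\max_{a}N_a(v),\ \ B_{r(2)}(v)\ge\dots\ge B_{r(m)}(v)\Bigr\}.$$

For three candidates, each voter awards 3, 2, and 1 points. The largest product of points takes first place, and the other two candidates are ordered by their sums of points.

**Theorem 1.** *For every $m\ge3$, $\mathtt{NB}$ is anonymous, neutral, consistent, continuous, and Pareto optimal. It is a CRSF but not an SRSF.*

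*Proof Sketch.* By unique factorization, two candidates have the same product only if they occupy each position equally often. Their Borda scores then agree too, which yields consistency. On the other hand, the hyperplane $N_a=N_b$ separates the region of $bac$ from those of both $abc$ and $acb$. The latter two regions are separated by $B_b=B_c$. No positive scaling makes these three normal vectors add up, as differences of scores must. ∎

**Remark 1.** The consistency of $\mathtt{NB}$ uses that the numbers of voters are integral or rational, as they are in the conjectures. We make no claim for profiles with arbitrary real weights.

### 3.2 Counterexample for Composite Ranking Scoring Functions

Since $\mathtt{NB}$ is a CRSF, Conjecture 2 needs a different example. We refine the modal ranking rule (Caragiannis, Procaccia, and Shah 2014), which chooses the most frequent ballots.

Let $H\subseteq G$ be the group that permutes only the first three positions. Let $\rho,\eta\in H$ be the rotation and the reversal of these positions. Thus, for $r=abc\dots$, we have $r\rho=bca\dots$, $r\rho^2=cab\dots$, and $r\eta=cba\dots$. Fix an order of $G\setminus H$, and let $T(v)$ be the set of rankings that lexicographically maximize

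$$\Bigl(v(r),\ \ v(r\rho)+2v(r\rho^2),\ \ \bigl(v(rg)\bigr)_{g\in G\setminus H}\Bigr).\tag{2}$$

For $r\in T(v)$, the second entry is at most three times the first. We call $v$ *cyclic* if equality holds, that is, if $v(r)=v(r\rho)=v(r\rho^2)$. This does not depend on the choice of $r\in T(v)$.

The *twisted modal rule* $\mathtt{TM}$ chooses the rankings in $T(v)$ that maximize $v(r\eta)$ if $v$ is cyclic. Otherwise, it chooses those that minimize $v(r\eta)$.

**Theorem 2.** *For every $m\ge3$, $\mathtt{TM}$ is anonymous, neutral, consistent, and Pareto optimal. No score function, with values in any linearly ordered abelian group, induces an SPF that agrees with $\mathtt{TM}$ on all profiles with at most 14 voters. In particular, $\mathtt{TM}$ is not a CRSF.*

*Proof Sketch.* Suppose two rankings are tied under $T$ both in a cyclic and in a non-cyclic profile. Then the final criterion cannot distinguish them in the cyclic one. Consistency therefore never compares the two opposite tie-breakers. Yet there are three small elections in which the differences between the winner's view and a loser's view sum to zero, which no score function permits. ∎

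**Remark 2.** Renaming the candidates acts transitively on $\mathcal R$. Theorem 2 thus also shows that Pivato's (2013) scoring representation fails if neutrality is required only for a transitive group of permutations of the outcomes.

### 3.3 Characterization of Composite Ranking Scoring Functions

The last proof suggests an axiom in the style of Scott's (1964) cancellation conditions. An SPF $f$ is *$\ell$-coherent* if the following holds for all $n\le\ell$, profiles $v_1,\dots,v_n$, and rankings $x_i\in f(v_i)$ and $y_i\in\mathcal R$:

$$\sum_{i=1}^n v_i^{x_i}=\sum_{i=1}^n v_i^{y_i}\quad\Longrightarrow\quad y_i\in f(v_i)\text{ for all }i.$$

In words, if two lists of outcomes leave the voters with the same deviations overall, and the first list consists of winners, then so does the second. This axiom is $\ell$-local. A standard separation argument shows that it repairs Conjecture 2 for $\ell=m!$. The main content of the next theorem is that no axiom on substantially fewer profiles can replace it.

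**Theorem 3.**

1. *An SPF is a neutral CRSF if and only if it is consistent and $m!$-coherent.*
2. *For every $m\ge8$, there is a neutral, consistent, and Pareto optimal SPF that is induced by no score function, but agrees with some neutral SRSF on each set of at most $m!/2^{m+4}$ profiles.*

*Proof Sketch.* For the second claim, we construct more than $m!/2^{m+4}$ vectors whose only linear dependence is that they sum to zero. We then design a CRSF under which the views of tied rankings always lie on a line parallel to one of these vectors. Breaking each tie in the direction of its vector is consistent. Any proper subfamily of the directions can be scored positively, but the whole family cannot. ∎

**Corollary 1.** *For $m\ge3$, no set of finitary axioms, with or without continuity, characterizes the neutral SRSFs. For $m\ge8$ and $\ell\le m!/2^{m+4}$, no set of $\ell$-local axioms characterizes the neutral CRSFs.*

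*Proof.* Being a neutral CRSF, $\mathtt{NB}$ agrees with a neutral SRSF on every finite set of profiles (Lemma 3). It therefore satisfies every finitary axiom that all neutral SRSFs satisfy. It is also continuous, but it is not an SRSF. Likewise, the SPF of Theorem 3(2) satisfies every $\ell$-local axiom that all neutral CRSFs satisfy, but it is not a CRSF. ∎

## 4 Conclusion

We have shown that neither of Young's characterizations of scoring rules extends to rank aggregation with three or more candidates. This settles both conjectures of Conitzer, Rognlie, and Xia. Moreover, further axioms that compare only a few elections cannot close the gap.

Our examples fail in different ways: $\mathtt{NB}$ is continuous but composite, whereas the other two rules are neither. We leave open whether every neutral, consistent, and continuous SPF is a CRSF. We also leave open the variant of Conjecture 1 in which the axioms are imposed on all profiles with real weights.

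## References

- Caragiannis, I.; Procaccia, A. D.; and Shah, N. 2014. Modal ranking: A uniquely robust voting rule. *AAAI*.
- Conitzer, V.; Rognlie, M.; and Xia, L. 2009. Preference functions that score rankings and maximum likelihood estimation. *IJCAI*. Preliminary version at *COMSOC* 2008, where CRSFs are called extended ranking scoring functions.
- Dong, C.; and Lederer, P. 2024. Refined characterizations of approval-based committee scoring rules. *AAAI*. arXiv:2312.08799.
- Kraft, C. H.; Pratt, J. W.; and Seidenberg, A. 1959. Intuitive probability on finite sets. *Annals of Mathematical Statistics* 30.
- Lederer, P. 2024. Bivariate scoring rules: Unifying the characterizations of positional scoring rules and Kemeny's rule. *Journal of Economic Theory*, 105836.
- Lederer, P. 2026. Characterizations of sequential scoring rules in rank aggregation. arXiv:2612.04276.
- Lederer, P.; Peters, D.; and Wąs, T. 2024. The Squared Kemeny rule for averaging rankings. arXiv:2404.08474.
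- Myerson, R. B. 1995. Axiomatic derivation of scoring rules without the ordering assumption. *Social Choice and Welfare* 12.
- Pivato, M. 2013. Variable-population voting rules. *Journal of Mathematical Economics* 49.
- Scott, D. 1964. Measurement structures and linear inequalities. *Journal of Mathematical Psychology* 1.
- Scott, D.; and Suppes, P. 1958. Foundational aspects of theories of measurement. *Journal of Symbolic Logic* 23.
- Young, H. P. 1975. Social choice scoring functions. *SIAM Journal on Applied Mathematics* 28.
- Young, H. P.; and Levenglick, A. 1978. A consistent extension of Condorcet's election principle. *SIAM Journal on Applied Mathematics* 35.
- Zwicker, W. S. 2008. Consistency without neutrality in voting rules: When is a vote an average? *Mathematical and Computer Modelling* 48.

## A Omitted Proofs from Section 3

Appendix A.1 collects three standard tools. The remaining subsections prove the theorems in order.

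### A.1 The Hyperplane Argument

The first lemma shows that the boundary between two winning regions determines their score difference up to scaling.

**Lemma 1.** *Let $\varphi\neq0$ and $\psi$ be linear functionals on $\mathbb R^n$, and let $U$ be an open set that meets $\ker\varphi$. Suppose $\psi$ has the same sign as $\varphi$ at every rational point of $U\setminus\ker\varphi$. Then $\psi=\lambda\varphi$ for some $\lambda>0$.*

*Proof.* Each point of $U\cap\ker\varphi$ is a limit of rational points of $U$ from either side of $\ker\varphi$, so $\psi$ vanishes there. These points span $\ker\varphi$, whence $\psi=\lambda\varphi$. Comparing signs gives $\lambda>0$. ∎

The second lemma gives a finite certificate that no score function exists.

**Lemma 2.** *Let $f$ be neutral. Let $v_1,\dots,v_n$ be profiles, $n\ge1$, and let $x_i\in f(v_i)$ and $y_i\notin f(v_i)$ satisfy $\sum_i(v_i^{x_i}-v_i^{y_i})=0$. Then no score function induces an SPF that agrees with $f$ on all renamings of $v_1,\dots,v_n$.*

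*Proof.* Suppose $s$ does, and put $S(g)=\sum_{r\in\mathcal R}s(rg,r)$. By (1), for every profile $v$ and ranking $x$,

$$\sum_\tau\hat s(\tau v,\tau x)=\sum_\tau\sum_{g\in G}v^x(g)\,s(\tau xg,\tau x)=\sum_{g\in G}v^x(g)S(g).$$

Neutrality gives $\hat s(\tau v_i,\tau x_i)>\hat s(\tau v_i,\tau y_i)$ for all $i$ and $\tau$. Summing yields $\sum_g\sum_i\bigl(v_i^{x_i}(g)-v_i^{y_i}(g)\bigr)S(g)>0$. But the left side is zero. ∎

The third lemma is essentially due to Conitzer, Rognlie, and Xia (2009).

**Lemma 3.** *On every finite set of profiles, a neutral CRSF agrees with a neutral SRSF.*

*Proof.* Let the CRSF be given by $(\Lambda_1,\dots,\Lambda_d)$. For small $\varepsilon>0$, the functional $\sum_j\varepsilon^j\Lambda_j$ orders the finitely many relevant views in the same way. ∎

### A.2 Proof of Theorem 1

**Step 1: $\mathtt{NB}$ is a neutral CRSF.** Let $n_j(a)$ be the number of voters who rank $a$ in position $j$. If $N_a(v)=N_b(v)$, then $\prod_{j<m}q_j^{n_j(a)}=\prod_{j<m}q_j^{n_j(b)}$. Unique factorization gives $n_j(a)=n_j(b)$ for all $j<m$, and so $B_a(v)=B_b(v)$.

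Consider the neutral CRSF that maximizes

$$\Bigl(N_{r(1)}(v),\ \sum_{j=2}^m(m+1-j)B_{r(j)}(v)\Bigr).$$

Among the rankings with top candidate $a$, the second entry is maximized exactly by those that sort the other candidates by non-increasing Borda score. The maximum depends only on the multiset of these scores. By the previous paragraph, this multiset is the same for all $a$ that maximize $N_a(v)$. Hence this CRSF equals $\mathtt{NB}$, which is therefore neutral and consistent.

**Step 2: Continuity and Pareto optimality.** The condition $r\in\mathtt{NB}(v)$ is a finite system of weak homogeneous linear inequalities in $v$, so it defines a closed set. If $v$ violates one of these inequalities, then so does $\lambda v+w$ for all large $\lambda$. This proves both versions of continuity.

If all voters rank $a$ above $b$, then $N_a>N_b$ and $B_a>B_b$. So $b$ is never ranked first, and $a$ precedes $b$ in every chosen ranking.

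**Step 3: $\mathtt{NB}$ is not an SRSF.** Fix candidates $a,b,c$ and an order of the others. We use only the six rankings that begin with $a,b,c$ in some order and end with this fixed order. We name them by their first three letters. On profiles over these ballots, Pareto optimality restricts the output to the same six rankings. Consider the linear map

$$\Phi=(N_a-N_c,\ N_b-N_c,\ B_a-B_c,\ B_b-B_c):\mathbb R^6\to\mathbb R^4.$$

Let $\gamma_j=\log(q_j/q_{j+1})$ for $j=1,2$. Since $q_1q_3\ne q_2^2$, we have $\gamma_1\neq\gamma_2$. Moving $a$ from position $j+1$ to position $j$ past $c$ in one ballot changes $\Phi$ by $(2\gamma_j,\gamma_j,2,1)$. Doing the same with $b$ changes it by $(\gamma_j,2\gamma_j,1,2)$. These four vectors are linearly independent, so $\Phi$ is onto. Moreover, $\Phi$ vanishes on the all-ones vector. Every value of $\Phi$ is therefore attained at a strictly positive real vector.

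Choose such a vector for each row below. By the definition of $\mathtt{NB}$, the unique winner at nearby rational vectors is as stated.

| Value of $\Phi$ | $\varphi$ | Winner if $\varphi>0$ | Winner if $\varphi<0$ |
|---|---|---|---|
| $(1,1,1,1)$ | $N_a-N_b$ | $abc$ | $bac$ |
| $(1,1,1,-1)$ | $N_a-N_b$ | $acb$ | $bac$ |
| $(1,0,0,0)$ | $B_b-B_c$ | $abc$ | $acb$ |

Suppose a real score function $s$ induces $\mathtt{NB}$, and let $S_r$ be the linear functional $\hat s(\cdot,r)$ on $\mathbb R^6$. Lemma 1 gives $\lambda_1,\lambda_2,\lambda_3>0$ with

$$\begin{aligned}S_{abc}-S_{bac}&=\lambda_1(N_a-N_b),\\ S_{acb}-S_{bac}&=\lambda_2(N_a-N_b),\\ S_{abc}-S_{acb}&=\lambda_3(B_b-B_c).\end{aligned}$$

Hence $\lambda_3(B_b-B_c)=(\lambda_1-\lambda_2)(N_a-N_b)$. At a vector with $\Phi=(0,0,0,1)$, this reads $\lambda_3=0$, a contradiction. ∎

### A.3 Proof of Theorem 2

The rule $\mathtt{TM}$ is defined in terms of views, so it is neutral by (1). It only chooses ballots that were cast, so it is Pareto optimal. The next lemma reduces ties between arbitrary rankings to ties between rankings that differ only in the first three positions.

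**Lemma 4.** *For each $k\in G$ there is $\bar k\in H$ with the following property. If $v$ is a profile and $r,rk\in T(v)$, then $v(rkg)=v(r\bar kg)$ for all $g\in H$.*

*Proof.* Let $n\ge1$ be minimal with $k^n\in H$, and put $\bar k=k^n$. The last entries of (2) give $v(rg')=v(rkg')$ for all $g'\notin H$. For $g\in H$ and $1\le j<n$, we have $k^jg\notin H$, and thus $v(rk^jg)=v(rk^{j+1}g)$. Chaining these equalities proves the claim. ∎

**Step 1: $\mathtt{TM}$ is consistent.** Let $r\in\mathtt{TM}(v)\cap\mathtt{TM}(w)$. Since $T$ is a CRSF, $T(v+w)=T(v)\cap T(w)$. As $r$ is a most frequent ballot in both profiles, $v+w$ is cyclic if and only if both $v$ and $w$ are. If both or neither are cyclic, then $\mathtt{TM}$ agrees with a single CRSF on $v$, $w$, and $v+w$, and we are done.

So let $v$ be cyclic and $w$ not. We claim that

$$v(r'\eta)=v(r\eta)\quad\text{for all } r'\in T(v)\cap T(w).\tag{3}$$

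Write $r'=rk$ and $\bar r=r\bar k$. By Lemma 4, $v(r'\eta)=v(\bar r\eta)$. The lemma also shows that, in both $v$ and $w$, the first two entries of (2) are the same for $\bar r$ as for $r'$, and hence as for $r$. There are four cases.

- If $\bar k=\mathrm{id}$, then (3) is immediate.
- If $\bar k=\rho$, then $w(r\rho)=w(r)$ and $w(r\rho^2)+2w(r)=w(r\rho)+2w(r\rho^2)$. So $w$ is cyclic, a contradiction.
- If $\bar k=\rho^2$, then $w(r\rho^2)=w(r)$ and $w(r)+2w(r\rho)=w(r\rho)+2w(r\rho^2)$. Again $w$ is cyclic, a contradiction.
- If $\bar k$ is a transposition, the rotations of $r$ and $\bar r$ make up all of $rH$. Since $v$ is cyclic, all six have frequency $v(r)$. This gives (3).

By (3), $T(v)\cap T(w)\subseteq\mathtt{TM}(v)$. Since $v+w$ is not cyclic, (3) also shows that $\mathtt{TM}(v+w)$ consists of the minimizers of $w(r'\eta)$ over $T(v)\cap T(w)$. The ranking $r$ lies in this set and minimizes $w(r'\eta)$ over all of $T(w)$. Therefore

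$$\mathtt{TM}(v+w)=T(v)\cap\mathtt{TM}(w)=\mathtt{TM}(v)\cap\mathtt{TM}(w).$$

**Step 2: No score function induces $\mathtt{TM}$.** We again use six ballots with a common ending. The following profiles have 9, 9, and 14 voters.

| | $abc$ | $bca$ | $cab$ | $cba$ | $bac$ | $acb$ |
|---|---|---|---|---|---|---|
| $v_1$ | 3 | 2 | 0 | 1 | 3 | 0 |
| $v_2$ | 3 | 2 | 0 | 0 | 1 | 3 |
| $v_3$ | 3 | 3 | 3 | 3 | 2 | 0 |

For these six rankings, all entries of (2) after the second are zero. The outcomes are as follows.

- $T(v_1)=\{abc,bac\}$, with first entries $(3,2)$. The reversals have frequencies $1$ and $0$. The profile is not cyclic, so $bac$ wins alone.
- $T(v_2)=\{abc,acb\}$, with first entries $(3,2)$. The reversals have frequencies $0$ and $2$. The profile is not cyclic, so $abc$ wins alone.
- $T(v_3)=\{abc,bca,cab\}$, with first entries $(3,9)$. The reversals have frequencies $3$, $0$, and $2$. The profile is cyclic, so $abc$ wins alone.

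The views from these rankings vanish outside $H$. In the coordinates $(\mathrm{id},\rho,\rho^2,\eta,\eta\rho,\eta\rho^2)$,

$$\begin{aligned}
v_1^{bac}-v_1^{abc}&=(3,0,1,0,3,2)-(3,2,0,1,3,0)=(0,-2,1,-1,0,2),\\
v_2^{abc}-v_2^{acb}&=(3,2,0,0,1,3)-(3,0,1,2,0,3)=(0,2,-1,-2,1,0),\\
v_3^{abc}-v_3^{bca}&=(3,3,3,3,2,0)-(3,3,3,0,3,2)=(0,0,0,3,-1,-2).
\end{aligned}$$

The three differences sum to zero, so Lemma 2 completes the proof. ∎

### A.4 Proof of Theorem 3

**Claim (1).** Let $f$ be the neutral CRSF given by $\Lambda$. It is consistent. In the definition of coherence, the vectors $\Lambda(v_i^{x_i}-v_i^{y_i})$ are lexicographically non-negative and sum to zero. Hence they all vanish, and $y_i\in f(v_i)$.

Conversely, let $f$ be consistent and $m!$-coherent. Let $Q$ be the convex cone generated by all $v^x-v^y$, where $v$ is a profile, $x\in f(v)$, and $y\in\mathcal R$. These vectors have coordinate sum zero, so $\dim Q\le m!-1$.

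Suppose that $x\in f(v)$, $y\notin f(v)$, and $v^y-v^x\in Q$. By Carathéodory's theorem, $v^y-v^x$ is a positive combination of at most $m!-1$ linearly independent generators. The coefficients are rational because all these vectors are integral. Clearing denominators and using $f(\lambda w)=f(w)$, we obtain a violation of $m!$-coherence. Hence

$$x\in f(v),\ y\notin f(v)\quad\Longrightarrow\quad v^y-v^x\notin Q.\tag{4}$$

Put $Q_0=Q$. If $Q_j$ is not a linear subspace, then $0$ is not in its relative interior. So there is a linear functional $\Lambda_{j+1}$ that is non-negative and not identically zero on $Q_j$. Put $Q_{j+1}=Q_j\cap\ker\Lambda_{j+1}$. The dimension drops at each step, so we reach a subspace $Q_d$.

The map $\Lambda=(\Lambda_1,\dots,\Lambda_d)$ is lexicographically non-negative on $Q$, and within $Q$ it vanishes only on $Q_d$. (If $d=0$, take $\Lambda=0$.) Thus $\Lambda(v^x)\ge\Lambda(v^y)$ whenever $x\in f(v)$. Since $-Q_d\subseteq Q$, (4) makes this inequality strict if $y\notin f(v)$. So $f$ is the neutral CRSF given by $\Lambda$. ∎

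For the second claim, let $m\ge8$ and $n=\lfloor m!/(48\cdot2^m)\rfloor$, so that $n\ge1$. We use two elementary bounds. The group $G$ has at most $2^m$ conjugacy classes, since they correspond to partitions of $m$. Every cyclic subgroup of $G$ has at most $2^m$ elements, since the order of a permutation is at most the product of its cycle lengths.

Let $(X,E)$ be the following directed graph. It has three *hubs*, which form a cycle $z_1\to z_2\to z_3\to z_1$. It also has $n$ *outer vertices* $x$, each with edges $z_1\to x$, $x\to z_2$, and $x\to z_3$. Every edge lies on a directed cycle, and

$$|E|=3n+3>m!/2^{m+4}.$$

If we identify the vertices with rankings, each edge $e=(x,y)$ receives the *label* $k_e=x^{-1}y\in G$.

**Lemma 5.** *The vertices can be identified with distinct rankings so that no cyclic subgroup of $G$ contains the labels of two different edges.*

*Proof.* Start with $2n$ outer vertices, and draw all vertices independently and uniformly from $\mathcal R$. Two different edges form a forest, so their labels are independent and uniform. In any finite group, two such elements commute with probability equal to the number of conjugacy classes divided by the group order. Here this is at most $2^m/m!\le1/(48n)$.

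Count the pairs of edges with commuting labels, giving weight $n+1$ to pairs within the hub cycle and weight 1 to all others. The expected count is at most

$$\frac{\binom{6n+3}{2}+3n}{48n}\le\frac{39n^2}{48n}<n.$$

Fix an outcome with count below $n$. No pair within the hub cycle commutes. Deleting one outer vertex for each commuting pair removes all such pairs. We then delete further outer vertices until exactly $n$ remain.

Now no two labels commute, so no two lie in a common cyclic subgroup. The vertices are distinct, because a repeated vertex would give a trivial label or two equal labels. ∎

Fix such an identification $X\subseteq\mathcal R$. For an edge $e=(x,y)$, let $L_e=x\langle k_e\rangle\subseteq\mathcal R$. Then

$$L_e\cap X=\{x,y\}.\tag{5}$$

Indeed, one endpoint of $e$ is a hub. A third vertex in $L_e$ would be joined to this hub by a second edge with label in $\langle k_e\rangle$.

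For a cyclic subgroup $K$ and $u\in\mathbb R^G$, let $\sigma_K(u)$ be the list of the sums of $u$ over the cosets $Kg$. By (1), for all $v\in\mathbb R^{\mathcal R}$ and $r\in\mathcal R$,

$$\sigma_K(v^r-v^{rk})=0\quad\text{whenever }k\in K.\tag{6}$$

Let $E_K=\{e\in E:k_e\notin K\}$. By Lemma 5, this set misses at most one edge.

**Lemma 6.** *There are vectors $w_e\in\mathbb Z^{\mathcal R}$, for $e\in E$, that are zero on $X$ and negative elsewhere, such that the vectors $\delta_e=w_e^x-w_e^y$, for $e=(x,y)$, have the following property. For every cyclic subgroup $K$ and every $\lambda\in\mathbb R^E$,*

$$\sigma_K\Bigl(\sum_e\lambda_e\delta_e\Bigr)=0\iff\lambda\text{ is constant on }E_K.\tag{7}$$

*Proof.* A *circulation* assigns real numbers to the edges so that inflow equals outflow at every vertex. Let $\mathcal W$ be the linear space of all families $(w_e)_{e\in E}$ such that $(w_e(t))_{e\in E}$ is a circulation for each $t\notin X$ and is zero for each $t\in X$.

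For every family in $\mathcal W$, collecting terms by vertex shows that $\sum_e\delta_e=0$. By (6), $\sigma_K(\delta_e)=0$ for $e\notin E_K$. So the implication "$\Leftarrow$" in (7) always holds.

We next fix $K$ and find a family in $\mathcal W$ for which "$\Rightarrow$" holds. Let $\Delta_1,\dots,\Delta_J$ be the triangles of the underlying undirected graph whose edges all lie in $E_K$. Then $J\le3n+1\le4n$. We choose rankings $t_1,\dots,t_J\notin X$ one at a time so that the $3J$ cosets

$$Kx^{-1}t_j\qquad(1\le j\le J,\ x\text{ a vertex of }\Delta_j)$$

are distinct. Within one triangle this is automatic, since $Kx^{-1}t=Ky^{-1}t$ would imply $x^{-1}y\in K$. Each coset used earlier excludes at most $3|K|$ choices of $t_j$. In total, we exclude at most

$$|X|+9J|K|\le4n+36n\cdot2^m<m!$$

rankings, so the choice is possible. The $t_j$ are distinct, because any two triangles share a hub.

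Let $(w_e(t_j))_{e\in E}$ be the circulation that sends one unit around $\Delta_j$, with value $-1$ on edges traversed backwards. Let all other values be zero. Note that

$$\delta_e=\sum_t w_e(t)\bigl(\mathbf 1_{x^{-1}t}-\mathbf 1_{y^{-1}t}\bigr)\quad\text{for }e=(x,y).$$

For a vertex $x$ of $\Delta_j$, the sum of $\sum_e\lambda_e\delta_e$ over $Kx^{-1}t_j$ is therefore $\pm(\lambda_{e'}-\lambda_{e''})$, where $e'$ and $e''$ are the edges of $\Delta_j$ at $x$. So the left side of (7) forces $\lambda$ to be constant on each $\Delta_j$.

Each outer vertex spans a complete graph on four vertices together with the hubs. At most one of its edges is missing from $E_K$. Its remaining triangles cover its remaining edges and pairwise share an edge. All these complete graphs also share an edge of the hub cycle that lies in $E_K$. Hence $\lambda$ is constant on $E_K$.

Finally, we handle all $K$ at once. The matrix of $\lambda\mapsto\sigma_K(\sum_e\lambda_e\delta_e)$ depends linearly on the family. Since "$\Leftarrow$" always holds, (7) is equivalent to this matrix having rank at least $|E_K|-1$. By the construction above, some minor of that order is a non-zero polynomial on $\mathcal W$. The product of these minors over all $K$ is then a non-zero polynomial too.

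The families that are negative outside $X$ form an open subset of $\mathcal W$. This subset is non-empty, because every edge lies on a directed cycle. As $\mathcal W$ is defined by rational equations, the subset contains a rational family at which the product does not vanish. Scaling this family to integers proves the lemma. ∎

**Claim (2).** Fix vectors as in Lemma 6, and let $D$ be the span of the $\delta_e$. Applied to the trivial group, (7) says that $\sum_e\delta_e=0$ and that any $|E|-1$ of the $\delta_e$ are linearly independent.

For $k\in G$, define $d_k=\delta_e$ if $k_e\in\langle k\rangle$ for some edge $e$, and $d_k=0$ if there is no such edge. This is well defined by Lemma 5. Applying (6) and (7) with $K=\langle k\rangle$, and using $\sum_e\delta_e=0$, we obtain

$$v^r-v^{rk}\in D\quad\Longrightarrow\quad v^r-v^{rk}\in\mathbb R\,d_k.\tag{8}$$

**Step 1: Definition of the SPF.** Every $\delta_e$ vanishes at $\mathrm{id}$, since $w_e$ vanishes on $X$. So there is a linear map $\Lambda:\mathbb R^G\to\mathbb R^d$ with kernel $D$ whose first coordinate is $u\mapsto u(\mathrm{id})$. Let $F$ be the neutral CRSF given by $\Lambda$. It chooses only most frequent ballots.

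For each profile $v$, the views $v^r$ with $r\in F(v)$ are collinear. Otherwise, three of them would form a non-degenerate triangle. By (8), its sides would be non-zero multiples of three different $\delta_e$. These three vectors would be linearly dependent, which is impossible as $|E|\ge6$.

If these views all coincide, put $f(v)=F(v)$. Otherwise, their line is parallel to exactly one $\delta_e$, which we call the *direction* of $v$. In this case, let $f(v)$ consist of the $r\in F(v)$ whose view lies furthest in the direction $\delta_e$. By (8), in both cases

$$r\in f(v)\iff r\in F(v)\ \text{ and }\ v^r-v^{r'}\in\mathbb R_{\ge0}\,d_{r^{-1}r'}\text{ for all }r'\in F(v).\tag{9}$$

Moreover, if $r\in f(v)$, then $f(v)=\{r'\in F(v):v^{r'}=v^r\}$.

**Step 2: The axioms.** The SPF $f$ is neutral by (1). It is Pareto optimal because it chooses only ballots that were cast.

For consistency, let $r\in f(v)\cap f(w)$. Then $F(v+w)=F(v)\cap F(w)$. For each $r'$ in this set, (9) shows that $v^r-v^{r'}$ and $w^r-w^{r'}$ are non-negative multiples of the same vector $d_{r^{-1}r'}$. So is their sum, and hence $r\in f(v+w)$. The sum vanishes exactly when both terms do. Thus $f(v+w)=f(v)\cap f(w)$.

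**Step 3: Agreement with SRSFs.** Take fewer than $|E|$ profiles. Their directions form a proper subfamily of the $\delta_e$, so they are linearly independent. Let $\mu$ be a linear functional with value 1 on each of them. On the given profiles, $f$ agrees with the neutral CRSF defined by $(\Lambda,\mu)$. By Lemma 3, it also agrees there with a neutral SRSF.

**Step 4: No score function induces $f$.** Let $M$ be an integer larger than all $|w_e(t)|$. For each edge $e=(x,y)$, define the profile

$$v_e=w_e+M\,\mathbf 1_{\mathcal R}+M\,\mathbf 1_{L_e}.$$

The views of $\mathbf 1_{L_e}$ from $x$ and from $y$ both equal $\mathbf 1_{\langle k_e\rangle}$. Hence $v_e^x-v_e^y=\delta_e$.

By (5), $v_e$ equals $2M$ at $x$ and $y$ and is smaller on the rest of $L_e$. Outside $L_e$, it is at most $M$. Since $\delta_e\in D$, we get $F(v_e)=\{x,y\}$, and so $f(v_e)=\{x\}$. As $\sum_e\delta_e=0$, Lemma 2 shows that no score function induces $f$. ∎
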